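\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=4cm,vmargin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Ham}{Ham}

\begin{document}

\title{Curves that force a horseshoe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an essential curve on a symplectic surface. Khanevsky used quasimorphisms to find curves $L'$, Hamiltonian isotopic to $L$, such that every Hamiltonian diffeomorphism taking $L$ to $L'$ has large topological entropy. We give an elementary proof. The curve $L'$ is the image of $L$ under two explicit shears, and the entropy bound holds for every homeomorphism taking $L$ to $L'$.
\end{abstract}

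\maketitle

\section{Introduction and results}

The image of one curve seems to say little about a map of a surface: the map can be changed at will away from the curve, and its iterates change completely. Nevertheless, Khanevsky \cite{Kh1} showed that this image can force a Hamiltonian diffeomorphism to have large topological entropy. The purpose of this note is to prove his theorem directly, in the following stronger form.

\begin{thm}\label{t:main}
Let $\Sigma$ be a compact connected symplectic surface, where boundary and punctures are allowed, and let $L\subset\Sigma$ be an essential simple closed curve. For each integer $k\ge 2$ there are autonomous $a,b\in\Ham(\Sigma)$ such that every homeomorphism $g$ of $\Sigma$ with $g(L)=ab(L)$ has topological entropy $h(g)\ge\log k$.
\end{thm}

The map $g$ need not be smooth, area-preserving or isotopic to the identity. Taking $\log k>h_0$ and $L'=ab(L)$ gives the main theorem of \cite{Kh1}.

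\begin{cor}[{\cite[Theorem 1]{Kh1}}]
For every $h_0>0$, some curve $L'$ Hamiltonian isotopic to $L$ has the property that $h(g)>h_0$ for all $g\in\Ham(\Sigma)$ with $g(L)=L'$.
\end{cor}

The original proof rests on the quasimorphisms of Brandenbursky and Marcinkowski \cite{BM}. These bound the entropy from below, and are obtained by averaging the Bestvina--Fujiwara quasimorphisms \cite{BF} of mapping class groups over configuration spaces. Khanevsky proves that they vanish on the stabilizer of $L$. We keep only his starting point, that the admissible maps $g$ form a coset of this stabilizer. The rest of our argument uses basic facts about curves on surfaces and the definition of entropy.

The maps $a$ and $b$ shear two families of $k$ parallel annuli. Write $g=abs$ with $s(L)=L$. We must show that the unknown map $s$ cannot undo the shears. A count of intersection points shows that a path which coils around an annulus of one family still crosses the other family after $s$ is applied. The same count, applied to $s^{-1}$, shows that these crossings wind very little. The next shear therefore turns them into new coils, and repeating this produces a horseshoe.

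Maps like $ab$ are well known as linked twist maps \cite{De} and as eggbeaters \cite{PS}. Obtaining a horseshoe by following subpaths is also a standard technique: see \cite{KY} and, for linked twist maps, the method of stretching along paths in \cite{PPZ}. What we add is that the stretching survives composition with an arbitrary homeomorphism preserving $L$. The second theorem of \cite{Kh1}, on chords in an annulus and Hofer's metric, is a separate result and is not treated here.

\section{Definitions}

All curves and paths lie in the interior of $\Sigma$, and elements of $\Ham(\Sigma)$ are generated by Hamiltonians with compact support there. A simple closed curve is \emph{essential} if it cannot be homotoped to a point, a puncture or a boundary component. We denote by $S$ the group of all homeomorphisms $s$ of $\Sigma$ with $s(L)=L$.

The \emph{intersection number} $i(\alpha,\beta)$ of two simple closed curves is the least number of common points of simple closed curves freely homotopic to $\alpha$ and $\beta$. It does not change when one homeomorphism is applied to both curves.

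Distances are measured in a fixed metric on $\Sigma$ with its punctures filled in. A set is \emph{$(N,\varepsilon)$-separated} for $g$ if any two of its points $x\ne y$ satisfy $d(g^nx,g^ny)>\varepsilon$ for some $0\le n<N$. If $M(N,\varepsilon)$ is the largest size of such a set, then
\[
 h(g)=\sup_{\varepsilon>0}\,\limsup_{N\to\infty}\frac1N\log M(N,\varepsilon).
\]

\section{Unbounded entropy}

\subsection{Tools}

We recall two standard facts about curves, with their proofs. The background is in \cite[Chapter 1]{FM}.

First, \emph{there is a simple closed curve $\beta$ with $i(\beta,L)>0$ which crosses $L$ transversely in at most two points.} If $L$ does not separate, take a curve crossing it once. If $L$ separates, neither side is a disk, a once-punctured disk or an annulus. So each side contains a simple arc with ends on $L$ which does not cut off a disk. Two such arcs with common ends form a curve $\beta$ that bounds no bigon with $L$, and hence $i(\beta,L)=2$.

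Second, \emph{if $i(c,c')>0$, then a loop $\sigma:\RR/\ZZ\to\Sigma$ freely homotopic to $c^{\pm3}$ meets $c'$ for at least three values of the parameter.} Indeed, give the interior of $\Sigma$ a complete hyperbolic or flat metric in which $c'$ is a geodesic, and replace $c$ by a geodesic homotopic to it. Choose lifts $\tilde c,\tilde c'$ to the universal cover which cross, and let $T$ be the deck transformation that shifts $\tilde c$ by one period. The lines $T^j\tilde c'$, $j\in\ZZ$, are distinct lifts of a simple curve, so they are disjoint. The loop has a lift with $\tilde\sigma(t+1)=T^{\pm3}\tilde\sigma(t)$. This lift follows $\tilde c$ from end to end at bounded distance, so it meets all these lines. The times at which it meets $\tilde c'$, $T\tilde c'$ and $T^2\tilde c'$ are distinct modulo $1$.

\subsection{Construction}

Fix $\beta$ as above. Let $\alpha$ be a small perturbation of $L$ which crosses $L$ transversely in two points. A thin tubular neighborhood of $\alpha$ has coordinates $(\theta,y)\in\RR/\ZZ\times[-1,1]$ in which $L$ consists of segments $\{\theta=\mathrm{const}\}$, one for each crossing, and one of these is $\{\theta=0\}$. In this neighborhood choose disjoint closed annuli $A_1,\dots,A_k$ of the form $\RR/\ZZ\times(\text{interval})$. Call their middle circles $\alpha_1,\dots,\alpha_k$ the \emph{cores}. In the same way, choose disjoint annuli $B_1,\dots,B_k$ along $\beta$, with cores $\beta_1,\dots,\beta_k$. Each of the $2k$ cores meets $L$ in at most two points.

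For a path $\gamma$ in one of these annuli, let $w(\gamma)\in\RR$ be the net change along $\gamma$ of the coordinate $\theta$ of that annulus. We call $\gamma$ a \emph{coil} in the annulus if $|w(\gamma)|\ge4$.

On each $A_j$ take a smooth function of $y$ which vanishes near $\partial A_j$ and has nonzero derivative on the core. The core is a periodic orbit of its Hamiltonian flow. Scale the function so that this orbit makes eight turns in unit time. Let $a$ be the time-one map of the sum of these $k$ functions, extended by zero. Define $b$ from the annuli $B_j$ in the same way. The flows preserve their annuli and fix the boundaries, so
\begin{equation}\label{e:shear}
 w(b\delta)=w(\delta)\pm8
 \quad\text{for every path $\delta$ in $B_j$ from $\partial B_j$ to $\beta_j$,}
\end{equation}
and likewise for $a$ and $A_j$.

\begin{lem}\label{l:cross}
Let $s\in S$ and let $\gamma$ be a coil in an annulus of one family. Then $s\gamma$ meets every core of the other family.
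\end{lem}

\begin{proof}
Let $c$ be the core of the annulus in which $\gamma$ coils, and let $c'$ be a core of the other family. One of them is isotopic to $L$ and the other to $\beta$. Since $s(L)=L$, in both cases
\[
 i(s(c),c')=i(L,\beta)>0.
\]
As $|w(\gamma)|\ge4$, some subpath $\gamma_0$ has both ends on the segment $\{\theta=0\}\subset L$ and satisfies $w(\gamma_0)=\pm3$. Close it up by a piece $\lambda$ of that segment, omitted if the ends coincide. The resulting loop is homotopic to $c^{\pm3}$. Its image under $s$ is homotopic to $s(c)^{\pm3}$, and so meets $c'$ for at least three parameter values. But $s\lambda$ is an injective path in $L$, so it accounts for at most two of them. Hence $s\gamma_0$ meets $c'$.
\end{proof}

\begin{lem}\label{l:coil}
Let $s\in S$ and let $\gamma$ be a coil in $A_i$. For every $j$, some subpath of $bs\gamma$ is a coil in $B_j$. The same holds with the roles of $(A,a)$ and $(B,b)$ exchanged.
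\end{lem}

\begin{proof}
By Lemma~\ref{l:cross}, $s\gamma$ meets all of $\beta_1,\dots,\beta_k$. Since $k\ge2$, it meets $\beta_j$ and also leaves $B_j$. So it has a subpath $\delta$ in $B_j$ which, after reversal if necessary, runs from $\partial B_j$ to $\beta_j$.

If $\delta$ were a coil in $B_j$, then Lemma~\ref{l:cross} for $s^{-1}\in S$ would show that $s^{-1}\delta$ meets all of $\alpha_1,\dots,\alpha_k$. This is impossible, because $s^{-1}\delta$ is part of $\gamma$ and stays in $A_i$. Thus $|w(\delta)|<4$, and \eqref{e:shear} gives $|w(b\delta)|>4$. The argument is symmetric in the two families.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose $g(L)=ab(L)$. Then $g=abs$ with $s\in S$. Let $\gamma$ be a coil in some $A_i$. By Lemma~\ref{l:coil}, $bs\gamma$ contains a coil in $B_1$. Apply the lemma to this new coil, with the families exchanged and the identity in place of $s$. We conclude that \emph{$g\gamma$ contains a coil in each of $A_1,\dots,A_k$.}

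Now take any word $(i_0,\dots,i_{N-1})\in\{1,\dots,k\}^N$ and a coil $\gamma:[0,1]\to A_{i_0}$, for instance the core traversed four times. By induction there are intervals
\[
 [0,1]=J_0\supset J_1\supset\dots\supset J_{N-1}
\]
such that $g^n\gamma|_{J_n}$ is a coil in $A_{i_n}$. A point $x\in\gamma(J_{N-1})$ satisfies $g^n(x)\in A_{i_n}$ for all $0\le n<N$. Choose one such point for each word. If $\varepsilon>0$ is less than the distance between any two of the annuli $A_i$, these $k^N$ points are $(N,\varepsilon)$-separated. Therefore $h(g)\ge\log k$.
\end{proof}

\begin{rem}
Suppose that $L$ is contractible or peripheral, but that $\Sigma$ contains some essential curve. Then Theorem~\ref{t:main} still holds for all $g$ isotopic to the identity. Take any $\alpha,\beta$ with $i(\alpha,\beta)>0$, and isotope each to cross $L$ exactly twice. Replace $S$ by its subgroup of maps isotopic to the identity. The inequality $i(s(c),c')>0$ in Lemma~\ref{l:cross} is then automatic, and the rest of the proof is unchanged.
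\end{rem}

\begin{rem}
The two proofs detect different curves. A homogeneous quasimorphism $r$ bounded by a multiple of the entropy vanishes on autonomous maps. So $|r(ab)|$ is at most the defect of $r$, and the estimate of \cite{Kh1} says nothing about $ab(L)$. On the other hand, that estimate shows that the Hamiltonian orbit of $L$ has infinite diameter in the autonomous and entropy metrics, which our argument does not give.
\end{rem}

\begin{rem}
An elementary obstruction in terms of $L$ and $g(L)$ also appears in \cite{Kh2}. It is local near the intersection points, and excludes autonomous maps within certain classes without bounding the entropy. For a different persistence property of the entropy of eggbeaters, under perturbations in Hofer's metric, see \cite{CM}.
\end{rem}

\end{document}
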